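\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\ORD}{{\rm ORD}}
\newcommand{\prop}{\mathscr P}
\newcommand{\pset}{\mathcal P}
\newcommand{\Mbar}{{\overline M}}
\newcommand{\p}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\her}[1]{H_{{#1}^+}}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\F}{\textup{(F)}}
\newcommand{\Cov}[1]{\textup{(C$_{#1}$)}}
\DeclareMathOperator{\ran}{ran}

\title[Approximation and Ramsey cardinals]{Extensions with the approximation property have no new Ramsey cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

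\begin{document}

\begin{abstract}
Carmody, Gitman and Habi\v c showed that an extension with the $\delta$-cover and $\delta$-approximation properties has no new Ramsey cardinals $\kappa>\delta$, provided that it adds no countable sequences, and asked whether the proviso is needed. We show that the $\kappa$-approximation property alone suffices. An extension with this property cannot make $\kappa$ Ramsey, strongly Ramsey, super Ramsey, or $\alpha$-iterable for a countable $\alpha$ of the ground model. Nor can it raise the corresponding Mitchell-like rank of $\kappa$, unless that rank was already maximal and $\kappa^+$ is collapsed. The exception does occur, and the theorem fails for the $\kappa^+$-approximation property.
\end{abstract}

\maketitle

\section{Introduction}

L\'evy and Solovay proved in \cite{LS} that small forcing creates no measurable cardinals. Hamkins \cite{Hamkins} extended their theorem to most large cardinal notions and to all extensions $V\subseteq V'$ with the following two properties. The extension has the \emph{$\delta$-approximation property} if a set $X\in V'$ included in an element of $V$ belongs to $V$ as soon as $X\cap y\in V$ for all $y\in V$ with $|y|^V<\delta$. It has the \emph{$\delta$-cover property} if every such $X$ of size less than $\delta$ in $V'$ is included in some $y\in V$ with $|y|^V<\delta$. Here and below, $V\subseteq V'$ are transitive models of $\ZFC$ with the same ordinals. Note that the $\delta$-approximation property becomes weaker as $\delta$ increases.

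Ramsey cardinals, and the Ramsey-like cardinals of \cite{Gitman,GW}, are outside the scope of Hamkins' theorem. They were taken up by Carmody, Gitman and Habi\v c \cite{CGH}, who attached to such a property $\prop$ an analogue $o_\prop(\kappa)\leq\kappa^+$ of the Mitchell rank, called the \emph{M-rank}. It is positive exactly when $\kappa$ has $\prop$. Their Theorem~1.4 states that the strongly Ramsey and super Ramsey ranks of $\kappa$ do not increase in an extension with the $\delta$-cover and $\delta$-approximation properties for a regular $\delta<\kappa$.\footnote{All references to statements in \cite{CGH} are to the arXiv version of September 2016.} For Ramsey cardinals, even without ranks, and for $\alpha$-iterable cardinals, they needed the further assumption that $V^\omega\subseteq V$ in $V'$. This excludes every forcing that adds a real, and they asked whether it can be removed \cite[Questions 4.8 and 4.10]{CGH}.

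In this article we remove that assumption, remove the cover property, and allow $\delta=\kappa$. Throughout, $\prop$ stands for one of the properties \emph{Ramsey}, \emph{strongly Ramsey}, \emph{super Ramsey}, or \emph{$\alpha$-iterable} with $1\leq\alpha<\omega_1^V$.

\begin{theorem}\label{th:main}
If $V\subseteq V'$ has the $\kappa$-approximation property, then
\begin{equation}\label{eq:main}
o_\prop^V(\kappa)\geq\min\bigl\{o_\prop^{V'}(\kappa),(\kappa^+)^V\bigr\}.
\end{equation}
In particular, if $\kappa$ has $\prop$ in $V'$, then it has $\prop$ in $V$, and if $\kappa^+$ is preserved, then $o_\prop^{V'}(\kappa)\leq o_\prop^V(\kappa)$.
\end{theorem}

The proof uses only two consequences of the approximation property, both concerning subsets of $\kappa$.

\begin{definition}\label{def:tame}
Suppose that $\kappa$ is inaccessible in $V'$. Consider the following conditions, where $\gamma<\kappa$ is a limit ordinal.
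\begin{itemize}
\item[\F] There are no \emph{fresh} subsets of $\kappa$: if $B\subseteq\kappa$ is in $V'$ and $B\cap\eta\in V$ for all $\eta<\kappa$, then $B\in V$.
\item[\Cov{\gamma}] If $\la a_i\mid i<\gamma\ra\in V'$ is a sequence of subsets of $\kappa$ whose proper initial segments are all in $V$, then some $Y\in V$ with $|Y|^V<\kappa$ contains every $a_i$.
\end{itemize}
The extension is \emph{tame at $\kappa$} if \F\ and \Cov{\omega} hold, and \emph{strongly tame at $\kappa$} if \F\ and all the \Cov{\gamma} hold. We let \emph{$\prop$-tame} mean strongly tame when $\prop$ is strongly or super Ramsey, and tame otherwise.
\end{definition}

\noindent As $\kappa$ is regular in $V'$, it is enough in \Cov{\gamma} to find $Y$ with $|Y|^V\leq\kappa$.

\begin{theorem}\label{th:local}
Inequality \eqref{eq:main} holds whenever $V\subseteq V'$ is $\prop$-tame at $\kappa$.
\end{theorem}

These theorems are sharp in the following respects.

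\begin{theorem}\label{th:sharp}
Let $\prop$ be Ramsey, strongly Ramsey or super Ramsey.
\begin{enumerate}
\item Relative to a measurable cardinal, it is consistent that an extension with the $\kappa^+$-approximation and $\kappa^+$-cover properties, adding no sequences of length less than $\kappa$, raises $o_\prop(\kappa)$ from $0$ to $\kappa^+$.
\item If $\kappa$ is supercompact, then $o_\prop^{V'}(\kappa)>(\kappa^+)^V$ in some forcing extension $V'$ which adds no countable sequences and has the $\delta$-approximation and $\delta$-cover properties for a regular $\delta<\kappa$.
\item If $\kappa$ has $\prop$ in $V'$, then it fails to have $\prop$ in some inner model $V$ for which \F\ holds. If $\prop$ is strongly or super Ramsey and $\lambda<\kappa$, we can also arrange \Cov{\gamma} for all limit $\gamma\leq\lambda$.
\end{enumerate}
\end{theorem}

\noindent Parts (1) and (2) are read off from constructions of Kunen \cite{Kunen78} and Laver \cite{Laver}. Part (2) shows that the truncation at $(\kappa^+)^V$ is required in \cite[Theorem~1.4]{CGH} as well.

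As in \cite{CGH}, we cut a small measure of $V'$ into a chain of pieces, each lying in $V$. The difficulty for Ramsey and $\alpha$-iterable cardinals is that the chain itself may be new. We place it on a tree in $V$ with fewer than $\kappa$ branches. If no branch in $V$ yields a measure of the right kind, then the reasons for all these failures form a set of size less than $\kappa$, and the measure of $V'$ lets us find a branch in $V$ avoiding all of them. For the ranks, the point is that tameness at $\kappa$ reflects to almost all smaller cardinals.

Theorem~\ref{th:main} answers Question~4.8 of \cite{CGH}, and answers Question~4.10 for every $\alpha<\omega_1^V$. We do not settle the latter question for $\omega_1$-iterable cardinals; see Question~\ref{q:omega1}.

\section{Preliminaries}

\subsection{Small measures and the M-rank}
We take $\ZFC^-$ to include collection and the well-ordering principle. Let $\kappa$ be inaccessible. A \emph{weak $\kappa$-model} is a transitive $M\models\ZFC^-$ of size $\kappa$ with $\kappa\in M$. An \emph{$M$-ultrafilter} is an ultrafilter $U$ on $\pset(\kappa)\cap M$ which contains the tails of $\kappa$ and is closed under diagonal intersections of sequences in $M$. It is then $\kappa$-complete for sequences in $M$. We call $U$ a \emph{small measure} if moreover $V_\kappa\in M$, every set has size at most $\kappa$ in $M$, and $U$ is \emph{weakly amenable}, that is, $X\cap U\in M$ for all $X\in M$. In this case $U$ determines $M$, and we write $M=M_U$. We code elements of $\her\kappa$ by subsets of $\kappa$ via the Mostowski collapse; decoding is absolute for transitive models of $\ZFC^-$.

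A small measure $U$ is a \emph{$\prop$-measure} if it meets the relevant condition below.
\begin{itemize}
\item Ramsey: every countable subset of $U$ has nonempty intersection.
\item Strongly Ramsey: $M_U$ is closed under sequences of length less than $\kappa$.
\item Super Ramsey: $M_U$ is so closed and $M_U\prec\her\kappa$.
\item $\alpha$-iterable: the $\xi$-th iterated ultrapower of $M_U$ by $U$ is well-founded for $1\leq\xi<1+\alpha$.
\end{itemize}
Call $S\subseteq\kappa$ \emph{$\prop$-positive} if for each $A\subseteq\kappa$ there is a $\prop$-measure $U$ with $A\in M_U$ and $S\in U$ (see \cite{HL} for ideals of this kind). A cardinal $\kappa$ has $\prop$ exactly when it is inaccessible and $\prop$-positive as a subset of itself. For Ramsey cardinals this is due to Mitchell \cite{Mitchell}; for the others see \cite{Gitman,GW} and \cite[Section~2]{CGH}.

Every $\prop$-measure has a transitive ultrapower $j_U:M_U\to N_U$. The map $j_U$ fixes the elements of $V_\kappa$, and weak amenability gives $M_U=\her\kappa^{N_U}$. By \cite[Corollary~3.8]{CGH}, the M-rank obeys the following recursion, which we take as its definition, also for $\alpha$-iterability. If $\kappa$ is not inaccessible, then $o_\prop(\kappa)=0$. Otherwise $o_\prop(\kappa)>\beta$ if and only if for each $A\subseteq\kappa$ there is a $\prop$-measure $U$ with $A\in M_U$ and $N_U\models o_\prop(\kappa)\geq\beta$. The function $o_\prop\restrict\kappa$ is definable over $V_\kappa$, and the last condition means that $j_U(o_\prop\restrict\kappa)(\kappa)\geq\beta$. Since $|N_U|=\kappa$, we have $o_\prop(\kappa)\leq\kappa^+$.

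Given an injection $e:\beta\to\kappa$, let $g_e(\xi)$ be the order type of $e^{-1}[\xi]$ for $\xi<\kappa$. If $e\in M_U$, then $j_U(e)^{-1}[\kappa]=j_U[\beta]$, so that $j_U(g_e)(\kappa)=\beta$. Hence
\begin{equation}\label{eq:rank}
o_\prop(\kappa)>\beta\quad\Longleftrightarrow\quad\{\xi<\kappa\mid o_\prop(\xi)\geq g_e(\xi)\}\text{ is $\prop$-positive.}
\end{equation}

\subsection{Iterated ultrapowers}\label{sec:iterates}
We recall the representation of iterated ultrapowers from \cite{Kunen70} and \cite[Section~19]{Kanamori}. Let $U$ be a weakly amenable $M$-ultrafilter. For $X\subseteq[\kappa]^{k+1}$ in $M$, the set
\[
\partial_U X=\bigl\{u\in[\kappa]^k\bigm|\{\zeta<\kappa\mid u\subseteq\zeta\text{ and }u\cup\{\zeta\}\in X\}\in U\bigr\}
\]
belongs to $M$. The power $U^k$ consists of those $X\subseteq[\kappa]^k$ in $M$ with $\partial_U^kX=\{\emptyset\}$.

Suppose that the iterates before stage $\xi$ are well-founded. Let $h$ be the iteration map from $M$ to the possibly ill-founded $\xi$-th iterate, let $\kappa_i$ for $i<\xi$ be the critical points, and write $\kappa_s=\{\kappa_i\mid i\in s\}$ for finite $s\subseteq\xi$. Every element of the iterate has the form $h(f)(\kappa_s)$ with $f\in M$, and $\kappa_s\in h(X)$ if and only if $X\in U^{|s|}$.

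A \emph{term} is a pair $(f,s)$, where $s$ is a finite set of ordinals and $f:[\kappa]^{|s|}\to\ORD$. The \emph{comparison set} of two terms $(f,s)$ and $(f',s')$ is
\[
\{u\in[\kappa]^{|s\cup s'|}\mid f(u_s)<f'(u_{s'})\},
\]
where $u_s$ and $u_{s'}$ are the images of $s$ and $s'$ under the increasing bijection from $s\cup s'$ to $u$. For $f,f'\in M$ we write $(f,s)<_U(f',s')$ if this set is in $U^{|s\cup s'|}$. When $s,s'\subseteq\xi$, this says that $h(f)(\kappa_s)<h(f')(\kappa_{s'})$. So the $\xi$-th iterate is ill-founded exactly when there is a $<_U$-descending sequence of terms $(f_k,s_k)$, $k<\omega$, with all $s_k\subseteq\xi$. We may assume that all the $f_k$ map into a single ordinal $\theta\in M$: choose $\theta$ above the values of $f_0$, and change to $0$ those values of the $f_k$ which are at least $\theta$.

\section{Small measures in tame extensions}\label{sec:tame}

We first check that Theorem~\ref{th:local} implies Theorem~\ref{th:main}. The dichotomy in the next proof is the one Krueger used to derive instances of covering from approximation \cite[Theorem~3.3]{Krueger}.

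\begin{lemma}\label{le:approx}
If $V\subseteq V'$ has the $\kappa$-approximation property and $\kappa$ is inaccessible in $V'$, then the extension is strongly tame at $\kappa$.
\end{lemma}

\begin{proof}
Condition \F\ holds because subsets of $\kappa$ of size less than $\kappa$ are bounded. Let $\vec a$ be as in \Cov{\gamma}, and let $X=\{\vec a\restrict i\mid i<\gamma\}$. We claim that some $y\in V$ with $|y|^V<\kappa$ contains $\vec a\restrict i$ for unboundedly many $i<\gamma$. If not, then for each $y\in V$ of that size there is $i<\gamma$ such that $X\cap y$ is the set of initial segments of $\vec a\restrict i$ lying in $y$, and so $X\cap y\in V$. Then $X\in V$ by approximation, and $y=X$ is as claimed after all. Now let $Y$ be the union of the ranges of those members of $y$ which are sequences of length less than $\gamma$.
\end{proof}

For the rest of this section, suppose that $\kappa$ is inaccessible in $V'$ and that \F\ holds. Write $R=V_\kappa^V$ and $R'=V_\kappa^{V'}$.

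\begin{lemma}\label{le:small}
Let $M\subseteq V$ be a transitive model of $\ZFC^-$ with $R\in M$, and let $X\in M$ have size at most $\kappa$ in $M$. Then the set of all functions in $V$ with domain an element of $R$ and values in $X$ belongs to $M$.
\end{lemma}

\begin{proof}
Fix an injection $b:X\to\kappa$ in $M$. The functions in question are exactly those of the form $b^{-1}\circ g$, where $g\in R$ is a function into $\ran(b)$.
\end{proof}

Let $W$ be a small measure of $V'$ with $R\in M_W$ and with a transitive ultrapower $j:M_W\to N_W$. Put
\[
N=j(R),\qquad N'=j(R'),\qquad\Mbar=\her\kappa^N.
\]
Thus $N\subseteq N'$ are transitive models of $\ZFC$. We do not claim that $N$ is included in $V$, or that $\Mbar$ is an element of $V$. Parts (1) and (2) of the next lemma appear, under stronger hypotheses, in the proof of \cite[Theorem~4.6]{CGH}. Parts (3) and (4) are what allows us to work at $\kappa$ itself.

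\begin{lemma}\label{le:trace}\leavevmode
\begin{enumerate}
\item $\pset(\kappa)\cap N=\pset(\kappa)\cap V\cap M_W$, and $R\in\Mbar\subseteq\her\kappa^V\cap M_W$.
\item If $X\in\Mbar$, then $X\cap W\in\Mbar$.
\item Let $\la a_i\mid i<\gamma\ra\in M_W$ be a sequence of subsets of $\kappa$, with $\gamma<\kappa$. If some $Y\in V$ with $|Y|^V<\kappa$ contains every $a_i$, then so does some $Y^*\in\Mbar$ with $|Y^*|^N<\kappa$.
\item If $V\subseteq V'$ is $\prop$-tame at $\kappa$, then the set of $\xi<\kappa$ at which it is $\prop$-tame belongs to $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $j$ fixes the elements of $R'$, we have $V_\kappa^N=N\cap R'=R$. As $\kappa$ is inaccessible in $N$, this gives $R\in\Mbar$. Let $B\subseteq\kappa$. If $B\in N$, then $B\in M_W$ by weak amenability, and $B\in V$ by \F, because its proper initial segments are in $R$. Conversely, if $B\in V\cap M_W$, then $B\cap\eta\in R$ for all $\eta<\kappa$, and so $B=j(B)\cap\kappa\in N$ by elementarity. The inclusion follows by decoding.

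(2) We may assume that $X=\{B_\xi\mid\xi<\kappa\}\subseteq\pset(\kappa)$, where the enumeration is in $\Mbar$, and therefore in both $V$ and $M_W$. For every $\eta<\kappa$ the set $\{\xi<\eta\mid\eta\in B_\xi\}$ is in $R$. Applying $j$ to this statement and taking $\eta=\kappa$, we find that
\[
\{\xi<\kappa\mid B_\xi\in W\}=\{\xi<\kappa\mid\kappa\in j(B_\xi)\}\in N.
\]

(3) Let $\mu=|Y|^V$. For every $\eta<\kappa$ there is a sequence in $R$ of length $\mu$ whose range contains $a_i\cap\eta$ for all $i<\gamma$. This statement does not mention $Y$, and it holds in $M_W$. Apply $j$ and take $\eta=\kappa$. We obtain a sequence $y\in N$ of length $\mu$ whose range contains $j(a_i)\cap\kappa=a_i$ for all $i<\gamma$. Let $Y^*=\ran(y)\cap\pset(\kappa)$.

(4) Tameness below $\kappa$ is computed correctly by the pair $R\subseteq R'$, so it suffices to see that $N\subseteq N'$ is $\prop$-tame at $\kappa$. A subset of $\kappa$ in $N'$ whose proper initial segments are in $N$ lies in $M_W$, lies in $V$ by \F, and hence lies in $N$ by (1). Next, a sequence as in \Cov{\gamma} for the pair $N\subseteq N'$ belongs to $M_W$, and its proper initial segments belong to $\Mbar\subseteq V$. So by (3), condition \Cov{\gamma} passes from $V\subseteq V'$ to $N\subseteq N'$.
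\end{proof}

We now cut $W$ into pieces lying in $V$, following \cite{GW} and \cite{CGH}. A \emph{chain} is a sequence of pairs $(K_i,U_i)$ such that:
\begin{itemize}
\item $K_i$ is a weak $\kappa$-model of $V$ in which every set has size at most $\kappa$, we have $R\in K_i$, and $U_i\in V$ is a $K_i$-ultrafilter;
\item if $i<k$, then $K_i\prec K_k$, $(K_i,U_i)\in K_k$, and $U_k\cap K_i=U_i$.
\end{itemize}
For a chain $c$, let $K(c)$ and $U(c)$ be the unions of its models and of its ultrafilters. If $c$ has limit length, then $U(c)$ is a weakly amenable $K(c)$-ultrafilter, since $X\cap U(c)=X\cap U_i\in K_{i+1}$ for $X\in K_i$. If moreover $c\in V$ has length at most $\kappa$, then $U(c)$ is a small measure of $V$.

Fix a parameter $p\in\Mbar$ and a well-ordering $<^*$ of $\Mbar$ in $N$. Call $K$ \emph{suitable} if $K\in\Mbar$ is transitive, $K\prec\Mbar$, and $p,R\in K$. By the L\"owenheim--Skolem theorem in $N$, every element of $\Mbar$ belongs to a suitable model. In $V'$, define the \emph{canonical chain} by the recursion
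\begin{equation}\label{eq:chain}
\begin{aligned}
c_i&=\la(K_k,W\cap K_k)\mid k<i\ra,\\
K_i&=\text{the $<^*$-least suitable $K$ with $c_i\in K$},
\end{aligned}
\end{equation}
which continues as long as $c_i\in\Mbar$. By Lemma~\ref{le:trace}(1) and (2), each $c_i$ is a chain, and $c_i\in\Mbar$ implies $c_{i+1}\in\Mbar$. In particular $c_\omega$ is defined, and its proper initial segments are in $V$.

\section{Tame extensions create no Ramsey or Ramsey-like cardinals of any rank}

Most of this section is devoted to the following theorem, from which the statement about ranks will follow by a short induction.

\begin{theorem}\label{th:transfer}
Suppose that $V\subseteq V'$ is $\prop$-tame at $\kappa$ and that $W$ is a $\prop$-measure of $V'$ with $V_\kappa^V\in M_W$. Let $A,S\in\pset(\kappa)\cap V\cap M_W$, with $S\in W$. Then $V$ has a $\prop$-measure $U$ with $A\in M_U$ and $S\in U$. In particular, every set in $V$ which is $\prop$-positive in $V'$ is $\prop$-positive in $V$.
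\end{theorem}

We keep the notation of Section~\ref{sec:tame} and form the canonical chain with $p=(A,S)$, which is in $\Mbar$ by Lemma~\ref{le:trace}(1). It suffices to find a chain $c\in V$ beginning with $(K_0,W\cap K_0)$ such that $U(c)$ is a $\prop$-measure of $V$. Lemmas~\ref{le:strong}, \ref{le:ramsey} and \ref{le:iterable} do this.

\subsection{Strongly Ramsey and super Ramsey cardinals}
Here the canonical chain itself works.

\begin{lemma}\label{le:strong}
If $\prop$ is strongly or super Ramsey, then $c_\kappa$ is defined and belongs to $V$, and $U(c_\kappa)$ is a $\prop$-measure of $V$.
\end{lemma}

\begin{proof}
Whenever $K_i$ is defined, let $a_i$ be the $<^*$-least subset of $\kappa$ coding the pair $(K_i,W\cap K_i)$. If $c_i\in\Mbar$, then $\la a_k\mid k<i\ra$ can be computed from $c_i$ in $N$, and so lies in $\Mbar\subseteq V$.

\begin{claim}
$c_\gamma\in\Mbar$ for all $\gamma<\kappa$.
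\end{claim}

\begin{proof}
We use induction, and only the limit case needs an argument. The sequence $\la a_i\mid i<\gamma\ra$ is in $M_W$ by the closure of that model, and its proper initial segments are in $V$. By \Cov{\gamma} and Lemma~\ref{le:trace}(3), some element of $\Mbar$ contains all of its terms. Decoding in $N$, we obtain a set $Z\in\Mbar$ with $K_i\subseteq Z$ for all $i<\gamma$. By Lemma~\ref{le:trace}(2), $W\cap Z\in N$. So $N$ can run the recursion \eqref{eq:chain} with $W\cap Z$ in place of $W$, and this substitution has no effect on the first $\gamma$ steps. Thus $c_\gamma\in N$, and hence $c_\gamma\in\Mbar$.
\end{proof}

So $c_\kappa$ is defined. The set $B=\{(i,\xi)\mid i<\kappa,\ \xi\in a_i\}$ satisfies $B\cap(\eta\times\eta)\in V$ for all $\eta<\kappa$. By \F\ and G\"odel pairing, $B\in V$, and therefore $c_\kappa\in V$. A sequence in $V$ of fewer than $\kappa$ elements of $K(c_\kappa)$ takes its values in a single $K_i$, and so belongs to $K(c_\kappa)$ by Lemma~\ref{le:small}. Hence $U(c_\kappa)$ is a strongly Ramsey measure of $V$.

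If $M_W\prec\her\kappa^{V'}$, we finish as in \cite[Theorem~4.4]{CGH}. Consider the formula saying that $x$ is coded by a subset of $\kappa$ whose proper initial segments are in $R$. By \F\ and Lemma~\ref{le:trace}(1), it defines $\her\kappa^V$ in $\her\kappa^{V'}$ and defines $\Mbar$ in $M_W$. Relativizing to it, we get $K(c_\kappa)\prec\Mbar\prec\her\kappa^V$.
\end{proof}

\subsection{Ramsey cardinals}\label{sec:ramsey}
In the remaining cases $c_\omega$ need not belong to $M_W$ or to $V$, and we have to look for another chain. Applying \Cov{\omega} to codes, fix $Y\in V$ with $|Y|^V<\kappa$ which contains $(K_n,W\cap K_n)$ for all $n<\omega$. Let $T\in V$ be the tree of finite chains with entries in $Y$ whose first entry, if any, is $(K_0,W\cap K_0)$. By a \emph{branch} we always mean an infinite one. Thus $c_\omega$ is a branch of $T$ in $V'$. Since $\kappa$ is inaccessible, $V$ satisfies that $T$ has fewer than $\kappa$ branches.

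\begin{lemma}\label{le:ramsey}
If $W$ is a Ramsey measure of $V'$, then $T$ has a branch $r\in V$ such that $U(r)$ is a Ramsey measure of $V$.
\end{lemma}

\begin{proof}
Suppose not. Working in $V$, choose for each branch $r$ a countable family $\mathcal E_r\subseteq U(r)$ with empty intersection. The union $\mathcal E$ of these families has size less than $\kappa$.

For each $n$, the family $\mathcal E\cap W\cap K_n$ is in $V$. By Lemma~\ref{le:small}, it has an enumeration of length less than $\kappa$ in $\Mbar\subseteq M_W$, so its intersection is in $W$. (We take the intersection of the empty family to be $\kappa$.) As $W$ is a Ramsey measure, some $\zeta<\kappa$ belongs to all of these countably many intersections. The tree
\[
T_\zeta=\{t\in T\mid\zeta\in X\text{ for all }X\in\mathcal E\cap U(t)\}
\]
is in $V$ and has the branch $c_\omega$ in $V'$. By the absoluteness of well-foundedness, it has a branch $r\in V$. But $\mathcal E_r\subseteq\mathcal E\cap U(r)$, so $\zeta\in\bigcap\mathcal E_r$, a contradiction.
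\end{proof}

\subsection{$\alpha$-iterable cardinals}
Gitman and Welch \cite{GW} proved that $\alpha$-iterability, for $\alpha<\omega_1^L$, is downward absolute to $L$, by searching in $L$ for a chain together with pieces of its iteration maps. Their argument uses that the pieces of the true iteration maps are constructible. In our situation we do not know that these pieces lie in $V$. We will instead pull bounded parts of the iteration back to $M_W$, one at a time, and only then carry out the search. Let $T$ be as in Section~\ref{sec:ramsey}.

\begin{lemma}\label{le:iterable}
If $1\leq\alpha<\omega_1^V$ and $W$ is an $\alpha$-iterable measure of $V'$, then $T$ has a branch $r\in V$ such that $U(r)$ is an $\alpha$-iterable measure of $V$.
\end{lemma}

\begin{proof}
Consider terms $(f,s)$ and $(f',s')$ with comparison set $X\subseteq[\kappa]^k$. Say that $t\in T$ \emph{verifies} $(f,s)<(f',s')$ if $f,f'\in K(t)$, the sets $X,\partial_{U(t)}X,\ldots,\partial_{U(t)}^kX$ all belong to $K(t)$, and the last of them is $\{\emptyset\}$. The sections of a set in $K(t)$ are again in $K(t)$, so on such a set $\partial_{U(t)}$ agrees with $\partial_U$ for any ultrafilter $U$ extending $U(t)$. It follows that verification persists to extensions of $t$, and that for a branch $r$ we have $(f,s)<_{U(r)}(f',s')$ if and only if some $r\restrict\ell$ verifies this. It also follows that whatever is verified along $c_\omega$ is true of $<_W$.

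A \emph{task} is a pair $(\xi,n)$ with $1\leq\xi<1+\alpha$ and $n<\omega$. Suppose that the lemma fails. Working in $V$ and using Section~\ref{sec:iterates}, choose for each branch $r$ a task $(\xi_r,n_r)$ and an infinite $<_{U(r)}$-descending sequence of terms $(f,s)$, in each of which $s\subseteq\xi_r$, $f\in K(r)$, and the values of $f$ lie in the $n_r$-th model of $r$. Fewer than $\kappa$ functions occur altogether. Still in $V$, list them as $\la f_\nu\mid\nu<\mu\ra$ with $\mu<\kappa$, and list the finite subsets of $1+\alpha$ as $\la s_m\mid m<\omega\ra$.

Let $\tau=(\xi,n)$ be a task and let $t\in T$ have length $\ell$. If $\ell\leq n$, let $D_t^\tau=\emptyset$. Otherwise let $D^\tau_t$ be the set of $(\nu,m)\in\mu\times\ell$ such that $(f_\nu,s_m)$ is a term, $s_m\subseteq\xi$, $f_\nu\in K(t)$, and the values of $f_\nu$ lie in the $n$-th model of $t$. Write $(\nu,m)<_t(\nu',m')$ if $t$ verifies $(f_\nu,s_m)<(f_{\nu'},s_{m'})$. A \emph{ranking} of $D_t^\tau$ is an ordinal-valued function $\rho$ on $D_t^\tau$ such that $x<_ty$ implies $\rho(x)<\rho(y)$.

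\begin{claim}\label{cl:rankings}
For every task $\tau$ there is a sequence $\rho_0\subseteq\rho_1\subseteq\cdots$ in $V'$ such that each $\rho_\ell$ belongs to $V$ and is a ranking of $D^\tau_{c_\ell}$ with values below $(\kappa^+)^V$.
\end{claim}

\begin{proof}
Let $\tau=(\xi,n)$, write $D_\ell=D^\tau_{c_\ell}$, and let $<_\ell$ be the restriction of $<_{c_\ell}$ to $D_\ell$. Since $\mu<\kappa$, the sequence $d=\la(D_\ell,<_\ell)\mid\ell<\omega\ra$ belongs to $R'$, and hence to $M_W$. Let $\theta=K_n\cap\ORD<(\kappa^+)^V$, and let $Z$ be the set of functions in $V$ with domain an element of $R$ and values in $\theta$. By Lemma~\ref{le:small}, $Z\in\Mbar\subseteq M_W$. Thus $M_W$ contains the tree $\Sigma$ of finite sequences $\rho_0\subseteq\cdots\subseteq\rho_{\ell-1}$ of elements of $Z$ in which each $\rho_i$ is a ranking of $(D_i,<_i)$. We must show that $\Sigma$ has a branch in $V'$.

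Let $h$ be the iteration map from $M_W$ to its $\xi$-th iterate by $W$, which is transitive. Note that $h(d)=d$, so that $h(\Sigma)$ is defined like $\Sigma$, with $h(Z)$ in place of $Z$. For $(\nu,m)\in D_\ell$ put
\[
\sigma_\ell(\nu,m)=h(f_\nu)(\kappa_{s_m}).
\]
Then $\sigma_0\subseteq\sigma_1\subseteq\cdots$, and each $\sigma_\ell$ is a ranking of $(D_\ell,<_\ell)$.

We check that $\sigma_\ell\in h(Z)$. The function $(\nu,m)\mapsto f_\nu$ on $D_\ell$ is in $V$ and has its values in $K_\ell$, so it is in $\Mbar\subseteq M_W$ by Lemma~\ref{le:small}. For every choice of $u_m\in[\kappa]^{|s_m|}$ for the finitely many $m<\ell$, the function $(\nu,m)\mapsto f_\nu(u_m)$ on $D_\ell$ is in $V$, and therefore in $Z$. The model $M_W$ satisfies that all these functions are in $Z$. Apply $h$ to this statement and choose $u_m=\kappa_{s_m}$ whenever $s_m\subseteq\xi$, the other $u_m$ being arbitrary. The result is $\sigma_\ell\in h(Z)$.

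Hence $h(\Sigma)$ has a branch in $V'$. If $\Sigma$ had none, then $M_W$ would contain a rank function witnessing its well-foundedness, and the image of this function under $h$ would witness the well-foundedness of $h(\Sigma)$.
\end{proof}

In $V$, list the tasks as $\la\tau_k\mid k<\omega\ra$. Let $T^*\in V$ be the tree of all pairs $(t,\la\rho^k\mid k<\ell\ra)$ in $V$ such that $t\in T$ has length $\ell$ and each $\rho^k$ is a ranking of $D_t^{\tau_k}$ with values below $(\kappa^+)^V$. The order is extension of $t$ and of each $\rho^k$. By Claim~\ref{cl:rankings}, $T^*$ has a branch in $V'$, and so it has one in $V$. From this we obtain a branch $r\in V$ of $T$ and, for each task $\tau$, an ordinal-valued function on $\bigcup_\ell D^\tau_{r\restrict\ell}$ which is strictly increasing with respect to $<_{U(r)}$ on the corresponding terms. For $\tau=(\xi_r,n_r)$, the domain of this function contains an index for every term of the descending sequence chosen for $r$. This is a contradiction.
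\end{proof}

The proof of Theorem~\ref{th:transfer} is complete. The last argument depends on adding the critical points finitely many at a time. For a cardinal which is $\omega_1$-iterable in $V'$, it gives only $\alpha$-iterability in $V$ for each $\alpha<\omega_1^V$.

\begin{question}\label{q:omega1}
Can an extension with the $\kappa$-approximation property make $\kappa$ an $\omega_1$-iterable cardinal?
\end{question}

\subsection{Ranks}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Keeping $V\subseteq V'$ fixed, we argue by induction on $\kappa$. Let $\beta$ be less than both $o_\prop^{V'}(\kappa)$ and $(\kappa^+)^V$, and fix an injection $e:\beta\to\kappa$ in $V$. Put
\[
S=\{\xi<\kappa\mid o_\prop^V(\xi)\geq g_e(\xi)\},\qquad S'=\{\xi<\kappa\mid o_\prop^{V'}(\xi)\geq g_e(\xi)\}.
\]
By \eqref{eq:rank}, $S'$ is $\prop$-positive in $V'$, and we have to show that $S$ is $\prop$-positive in $V$.

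Given $A\subseteq\kappa$ in $V$, choose a $\prop$-measure $W$ of $V'$ with $A,S,V_\kappa^V\in M_W$ and $S'\in W$. By Lemma~\ref{le:trace}(4), the set $C$ of $\xi<\kappa$ at which the extension is $\prop$-tame is in $W$. Let $\xi\in S'\cap C$. Since $e\in V$, we have $g_e(\xi)<(\xi^+)^V$, so the inductive hypothesis gives
\[
o_\prop^V(\xi)\geq\min\bigl\{o_\prop^{V'}(\xi),(\xi^+)^V\bigr\}\geq g_e(\xi).
\]
Thus $S'\cap C\subseteq S$, and $S\in W$. Theorem~\ref{th:transfer} now provides a $\prop$-measure $U$ of $V$ with $A\in M_U$ and $S\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $\kappa$ is not inaccessible in $V'$, then $o_\prop^{V'}(\kappa)=0$. Otherwise, apply Lemma~\ref{le:approx} and Theorem~\ref{th:local}.
\end{proof}

Recall that a poset has a \emph{closure point} at $\delta$ if it is a nontrivial forcing of size at most $\delta$ followed by a ${\leq}\delta$-strategically closed one. Its extensions have the $\delta^+$-approximation and $\delta^+$-cover properties \cite{Hamkins}.

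\begin{corollary}
Let $\kappa$ be regular. Inequality \eqref{eq:main} holds for every extension by a poset $\p$ satisfying one of the following:
\begin{enumerate}
\item $\p$ has a closure point below $\kappa$, possibly at $\omega$;
\item $\p\times\p$ has the $\kappa$-cc, for instance $\p$ is $\kappa$-Knaster;
\item $\p$ has the $\kappa^+$-cc and adds no fresh subset of $\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
The $\kappa$-approximation property holds in case (1) by the result just quoted, and in case (2) by a lemma of Unger \cite{Unger}. In case (3) we may assume that $\kappa$ is inaccessible in the extension. The chain condition covers each sequence as in \Cov{\gamma} by a set of size $\kappa$ in $V$, so Theorem~\ref{th:local} applies.
\end{proof}

\section{Sharpness of the hypotheses}

We prove the three parts of Theorem~\ref{th:sharp} in turn. In the first two we use that a measurable cardinal $\kappa$ has $o_\prop(\kappa)=\kappa^+$ for each of the three properties concerned \cite[Theorem~1.3]{CGH}.

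\begin{proof}[Proof of Theorem~\ref{th:sharp}\textup{(1)}]
Starting from a measurable cardinal, Kunen \cite{Kunen78} produced a model $V$ with a $\kappa$-Suslin tree, forcing with which makes $\kappa$ measurable. In $V$ the cardinal $\kappa$ is not weakly compact, so $o_\prop^V(\kappa)=0$. The tree adds no sequences of length less than $\kappa$. Like every forcing of size $\kappa$, it has the $\kappa^+$-approximation and $\kappa^+$-cover properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}\textup{(2)}]
Add a Cohen subset to the least inaccessible cardinal $\delta_0$. Next perform the Laver preparation \cite{Laver} of $\kappa$, starting above $\delta_0$, so that the supercompactness of $\kappa$ becomes indestructible by ${<}\kappa$-directed closed forcing. Finally, force with $\mathrm{Col}(\kappa,\kappa^+)$ to obtain $V'$. The whole forcing is countably closed and has a closure point at $\delta_0$, so the extension has the required properties with $\delta=\delta_0^+$. Since $\kappa$ is measurable in $V'$, we have $o_\prop^{V'}(\kappa)=(\kappa^+)^{V'}>(\kappa^+)^V$.
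\end{proof}

For the last part we use the familiar device of iterating a small structure through the ordinals to leave behind an inner model (cf.~\cite{AGH}).

\begin{proof}[Proof of Theorem~\ref{th:sharp}\textup{(3)}]
We work in $V'$. If $\prop$ is Ramsey, let $V=L$, which has no Ramsey cardinals. Condition \F\ is well known here. If the proper initial segments of $B\subseteq\kappa$ are constructible, then they lie in $L_\kappa$, and for a Ramsey measure $U$ with $B\in M_U$ we get $B=j_U(B)\cap\kappa\in j_U(L_\kappa)\subseteq L$.

Now let $\prop$ be strongly or super Ramsey, and let $\lambda<\kappa$ be infinite. By \cite[Theorem~3.9]{CGH}, there is a $\prop$-measure $U$ with $N_U\models o_\prop(\kappa)=0$. So $U$ concentrates on cardinals which do not have $\prop$. Take an elementary substructure of $\la M_U,\in,U\ra$ of size less than $\kappa$ which is closed under $\lambda$-sequences, and let $\la m,\in,u\ra$ be its transitive collapse. Countable subsets of $U$ have nonempty intersection, so all iterates by $U$ are well-founded \cite{Kunen70}. The inverse of the collapse embeds $<_u$ into $<_U$, so the same is true of $u$.

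Let $i_{\xi\eta}:m_\xi\to m_\eta$ be the iteration of $m$ by $u$ through the ordinals, with critical points $\nu_\xi$, and let $R_\xi=V_{\nu_\xi}^{m_\xi}$. For $\xi<\eta$, the model $R_\xi\models\ZFC$ is an elementary rank initial segment of $R_\eta$. Hence $V=\bigcup_\xi R_\xi$ is an inner model of $\ZFC$, and $\her{\nu_\xi}^V=m_\xi$ by weak amenability. By the choice of $U$, the cardinal $\nu_\xi$ does not have $\prop$ in $R_{\xi+1}$, and so it does not have $\prop$ in $V$. For $\xi<\kappa$ we have $|m_\xi|<\kappa$. Since the sequence of critical points is continuous, $\nu_\kappa=\kappa$ and $\nu_\xi=\xi$ for a club of limit ordinals $\xi<\kappa$. In particular, $\kappa$ does not have $\prop$ in $V$.

To verify \F, suppose that the proper initial segments of $B\subseteq\kappa$ are in $V$. For $\xi$ in our club, $B\cap\xi$ belongs to the direct limit $m_\xi$, so it equals $i_{\eta\xi}(b)$ for some $\eta<\xi$ and $b\in m_\eta$. By Fodor's lemma and the bound $|m_\eta|<\kappa$, a single pair $(\eta,b)$ works for unboundedly many $\xi$. For these $\xi$,
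\[
i_{\eta\kappa}(b)\cap\xi=i_{\xi\kappa}(B\cap\xi)\cap\xi=B\cap\xi,
\]
and therefore $B=i_{\eta\kappa}(b)\in V$.

Finally, let $\gamma\leq\lambda$, and let $a_k\in\pset(\kappa)\cap V\subseteq m_\kappa$ for $k<\gamma$. By the representation in Section~\ref{sec:iterates}, each $a_k$ is an element of $i_{0\kappa}(y_k)$ for some $y_k\in m$. By the closure of $m$, the set $y=\bigcup_{k<\gamma}y_k$ is in $m$. Then $i_{0\kappa}(y)\in\her\kappa^V$ contains every $a_k$, which gives \Cov{\gamma}.
\end{proof}

\end{document}
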